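\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline K}

\begin{document}

\title{Permutations of small degree with $4$-uniform BCT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
In even dimension $n$, the known infinite families of permutations with boomerang uniformity four all have $n\equiv2\pmod4$, and no example is known when $4\mid n$. We prove a converse for polynomials of small degree. Let $n$ be even, and consider the permutation polynomials of $\F_{2^n}$ of degree at most $2^{n/10-1}$ whose highest non-affine term has odd degree. Among them, only the Gold functions with $n\equiv 2\pmod 4$ have boomerang uniformity at most four. We also determine the possible degrees for two wider classes: polynomials whose degree is not a power of two, and polynomial maps in any number of variables whose leading form has nonzero Jacobian. In both classes, small degree forces boomerang uniformity at least six whenever the coefficient field contains $\F_{16}$.}
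\end{quote}

\section{Introduction}

An S-box of a block cipher is a map $F:V\to V$, where $V=\F_2^n$. Write $D_aF(x)=F(x+a)+F(x)$. The differential uniformity $\delta(F)$ is the largest number of solutions of $D_aF(x)=b$ with $a\ne0$, and $F$ is almost perfect nonlinear (APN) if $\delta(F)=2$.

Resistance to boomerang attacks is measured by the Boomerang Connectivity Table (BCT) of Cid et al.\ \cite{CHP}. Its largest nontrivial entry is the boomerang uniformity $\beta(F)$ of Boura and Canteaut \cite{BC}. By \cite{LQSL}, for a permutation $F$ this is the largest number of solutions $(x,y)$ of
\begin{equation}\label{bct}
F(x)+F(y)=b,\qquad F(x+a)+F(y+a)=b,
\end{equation}
taken over all nonzero $a$ and $b$. The number $\beta(F)$ is even and at least $\delta(F)$. It equals $2$ exactly when $F$ is APN. No APN permutation is known in even dimension $n\ge8$, so the practical target there is $\beta(F)=4$. This value is attained by:
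\begin{enumerate}
\item[1)] the inverse function $x^{2^n-2}$ \cite{BC};
\item[2)] the Gold functions $x^{2^i+1}$ with $\gcd(i,n)=2$ \cite{BC};
\item[3)] certain quadratic binomials \cite{LQSL,MTX} and quadrinomials \cite{TLZ};
\item[4)] the closed butterflies of Li, Hu, Xiong and Zeng \cite{LHXZ}, see also \cite{LLHQ}.
\end{enumerate}
Each of these requires $n\equiv2\pmod4$. The butterflies in 4) turned out to be linearly equivalent to Gold functions (see \cite{Chan}), and the quadratic bivariate permutations of the same shape have since been classified \cite{Gol,DZ}. For $4\mid n$ the best known value is $6$, which the inverse function attains \cite{BC}.

Two questions arise. Why do searches keep returning to the Gold functions, and can $\beta(F)=4$ occur when $4\mid n$? We study both for permutations of small polynomial degree, without assuming that they are quadratic or have a prescribed shape. A term $cx^r$ is \emph{affine} if $r$ is zero or a power of $2$.

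\begin{thm}\label{thm1}
Let $n$ be even, and let $F$ be a permutation polynomial of $\F_{2^n}$ of degree $d$, where $(2d)^{10}\le2^n$. Assume that the highest non-affine term of $F$ has odd degree. Then $\beta(F)\le4$ if and only if $n\equiv2\pmod4$ and
\[
F(x)=\alpha(x+\gamma)^{2^i+1}+\gamma',\qquad \gcd(i,n)=2,
\]
for some $\alpha,\gamma,\gamma'\in\F_{2^n}$ with $\alpha\ne0$.
\end{thm}

Call an odd integer $e\ge3$ \emph{optimal for} $\F_{2^m}$ if one of the following holds:
\begin{enumerate}
\item[(i)] $m$ is odd, and $e$ is a Gold number $2^i+1$ or a Kasami number $4^i-2^i+1$ with $\gcd(i,m)=1$;
\item[(ii)] $m\equiv2\pmod4$, and $e=2^i+1$ with $\gcd(i,m)=2$.
\end{enumerate}
It is known that $x^e$ is then a permutation, with $\beta=2$ in case (i) and $\beta=4$ in case (ii). The next two theorems show that no other odd part of the degree can occur.

\begin{thm}\label{thm2}
Let $F$ be a permutation of $\F_{2^m}^{\,k}$ given by $k$ polynomials of maximal degree $d\ge2$, where $(2d)^{10k}\le2^m$. Assume that the Jacobian determinant of the degree-$d$ part of $F$ is not the zero polynomial. If $\beta(F)\le4$, then $d$ is optimal for $\F_{2^m}$. Moreover, $F$ is not APN if $m$ is even.
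\end{thm}

\begin{thm}\label{thm3}
Let $F$ be a permutation polynomial of $\F_{2^n}$ of degree $d=2^re$, where $e\ge3$ is odd and $(2d)^{50}\le2^n$. If $\beta(F)\le4$, then $e$ is optimal for $\F_{2^n}$.
\end{thm}

No integer is optimal for a field containing $\F_{16}$, so we obtain the following.

\begin{cor}\label{cor}
Let $4\mid n$. A permutation polynomial of $\F_{2^n}$ of degree $d\le2^{n/50-1}$ has $\beta\ge6$, unless possibly $d$ is a power of $2$ and its highest non-affine term has even degree. Likewise, every map as in Theorem \ref{thm2} has $\beta\ge6$ when $4\mid m$.
\end{cor}

\begin{remark}\rm
The closest earlier work concerns differential uniformity. Hernando and McGuire \cite{HM}, building on \cite{JMW}, proved that only Gold and Kasami exponents are APN over infinitely many fields, and we use their theorem. Aubry, McGuire and Rodier \cite{AMR} deduced restrictions on the degrees of APN polynomials. Partial analogues for $\delta=4$ are in \cite{AR,Cal}. For $\beta$, Steiner \cite{St} gave upper bounds in terms of the degree. We know of no earlier classification for $\beta\le4$ in arbitrary small degree. Differential uniformity alone cannot give Theorem \ref{thm1}. For instance, the Kasami permutations with $\gcd(i,n)=2$ have $\delta=4$ \cite{HP}, while the theorem shows that they have $\beta\ge6$ for large $n$.
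\end{remark}

\begin{remark}\rm
The existence problem for $4\mid n$ is not settled here in full. The degree bounds say nothing about $n=8$, or about polynomials of large degree such as the inverse function. Theorem \ref{thm2} leaves open the case $4\mid km$, $4\nmid m$ with $d$ optimal. It also does not apply to the trivariate maps of \cite{GK}, whose Jacobian determinant vanishes.
\end{remark}

The proofs rest on three ideas. The main one is an irreducibility statement (Lemma \ref{irr}). For a power function that is not a Gold function, it shows that the two kinds of solutions of \eqref{bct}, those with $x+y=a$ and those with $x+y\ne a$, cannot avoid each other. The second is to transfer solutions from the leading term to $F$ itself. This goes back to \cite{AMR}, but in even degree the leading term is inseparable, and we replace Hensel's lemma by an averaging argument. The third is that in Gold degree, lower terms which destroy the $\F_4$-structure are amplified in \eqref{bct} and create extra solutions.

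Section \ref{sec2} collects tools for finding rational points. Section \ref{sec3} expresses the condition $\beta>4$ by polynomial equations and studies these equations. The theorems are proved in Section \ref{sec4}, and three technical lemmas are proved in the appendices.

\section{Solving certain systems over finite fields}\label{sec2}

Throughout, $K=\F_q$ with $q=2^m$, and $m=n$ in the univariate statements. A field $L\supseteq K$ is \emph{regular} if $K$ is algebraically closed in $L$, or equivalently if $L\otimes_K\Kb$ is a field. If $L$ is regular, so is $L((t))$.

\begin{lem}\label{points}
Let $Y\subseteq\mathbb A^N$ be defined by $s$ polynomials over $K$ of degree at most $d$, where $d\ge2$, $N\le3s$ and $q\ge(2d)^{5s}$. Let $H$ be a union of at most twelve linear subspaces. Suppose that $Y\setminus H$ has a point over a regular field, and that this point lies on only one irreducible component of $Y$ over $\Kb$. Then $Y\setminus H$ has a point over $K$.
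\end{lem}

\begin{proof}
The Frobenius automorphism of $\Kb/K$ acts on $L\otimes_K\Kb$ and fixes the point. So the component $Z$ through the point is defined over $K$. Let $r$ be its dimension and $\Delta$ its degree. Then $\Delta\le d^s$ by B\'ezout's inequality, and we may assume $r>0$. Since $q>2(r+1)\Delta^2$, \cite[Theorem 7.1]{CM} gives
\[
\#Z(K)\ge q^r-\Delta^2q^{r-1/2}-5\Delta^{13/3}q^{r-1}.
\]
At most $12\Delta q^{r-1}$ of these points lie in $H$. As $q\ge32\Delta^5$, some point remains.
\end{proof}

A point at which the Jacobian matrix has rank $s$ is smooth, so it lies on only one component. Hensel's lemma produces such points over $L((t))$, which gives the following.

\begin{lem}\label{lift}
Let $Y$, $H$ and $q$ satisfy the bounds of Lemma \ref{points}. Multiply each variable and each equation by a power of $t$, so that $H$ is preserved and the equations have coefficients in $K[t]$. Suppose that their reductions modulo $t$ have a zero outside $H$, over a regular field, at which their Jacobian matrix has rank $s$. Then $Y\setminus H$ has a point over $K$.
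\end{lem}

The Dickson polynomial $\mathcal D_\ell(x,\gamma)=x^\ell-\ell\gamma x^{\ell-2}+\cdots$ is defined by $\mathcal D_\ell(z+\gamma/z,\gamma)=z^\ell+(\gamma/z)^\ell$.

\begin{lem}\label{exc}
Let $F$ be a permutation polynomial of $K$ of degree $d\ge2$, where $q\ge(2d)^5$. Then $\gcd(d,q-1)=1$. If $d$ is odd, then $F$ is a composition over $K$ of linear polynomials, powers $x^\ell$, and polynomials $\mathcal D_\ell(x,\gamma)$ with $\gamma\ne0$, where each $\ell$ is prime.
\end{lem}

\begin{proof}
Apply Lemma \ref{points} to the generic points of the components of $F(x)=F(y)$. It shows that $x=y$ is the only absolutely irreducible component defined over $K$, that is, $F$ is exceptional. The two assertions are known for exceptional polynomials. The first is Lenstra's theorem \cite{CF}. The second is the classification in degree prime to the characteristic; see \cite{Mu} and \cite[Section 8.4]{HB}.
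\end{proof}

\section{Proofs of the theorems: in preparation}\label{sec3}

\subsection{Polynomial expression of $\beta(F)>4$}

\begin{lem}\label{obs}
A permutation $F$ has $\beta(F)\ge6$ if either of the following systems has a solution with $a\ne0$:
\begin{align}
&D_aF(x)=D_aF(y),\quad D_aF(z)=F(x)+F(y),&&x+y\notin\{0,a\};\label{A}\\
&D_aF(x)=D_aF(y)=D_aF(z),&&x+y,\,x+z,\,y+z\notin\{0,a\}.\label{B}
\end{align}
\end{lem}

\begin{proof}
In the first case take $b=F(x)+F(y)\ne0$. Then $(x,y)$, $(x+a,y+a)$, $(z,z+a)$ and their reversals are six solutions of \eqref{bct}. In the second case take $b=D_aF(x)$, and use $(x,x+a)$, $(y,y+a)$, $(z,z+a)$ and their reversals.
\end{proof}

\subsection{Discussion: the curve $D_1x^e=D_1y^e$}

\begin{lem}\label{quad}
Let $c\in\Kb\setminus\F_2$. The polynomial $D_1D_c(x^r)$ is zero if and only if $x^r$ is affine, or $r=2^u+2^v$ with $u\ne v$ and $c^{2^u}=c^{2^v}$.
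\end{lem}

\begin{proof}
For $j\ge1$, the coefficient of $x^{r-j}$ is $\binom rj\bigl(1+c^j+(c+1)^j\bigr)$. The second factor is $0$ for $j=2^u$, and it is $c^{2^u}+c^{2^v}$ for $j=2^u+2^v$. By Lucas' theorem this settles all $r$ of binary weight at most two. Suppose that the polynomial is zero and $r$ has three binary digits $2^u,2^v,2^w$. Then $c^{2^u}=c^{2^v}=c^{2^w}=:c'$, and for $j=2^u+2^v+2^w$ the second factor is $c'^2+c'\ne0$. This is a contradiction.
\end{proof}

Let $e\ge3$ be odd. Put $f(x)=(x+1)^e+x^e$, and let $C_e$ be the plane curve $f(x)=f(y)$. Since $f'(x)=(x+1)^{e-1}+x^{e-1}$ is nonzero, the lines $y=x$ and $y=x+1$ are components of multiplicity one. We call them trivial.

The theorem of Hernando and McGuire \cite{HM} says, after a projective change of coordinates, the following. If $e$ is neither a Gold nor a Kasami number, then $C_e$ has a nontrivial absolutely irreducible component defined over $\F_2$.

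\begin{lem}\label{cases}
One of the following holds.
\begin{enumerate}
\item[\rm(a)] $C_e$ has an absolutely irreducible component $S$, defined over $K$, on which $x+y$ is not constant.
\item[\rm(b)] $e=2^i+1$ with $\gcd(i,m)\ge3$.
\item[\rm(c)] $e=2^i+1$ with $\gcd(i,m)\le2$, or $e=4^i-2^i+1$ with $\gcd(i,m)=1$.
\end{enumerate}
In case {\rm(c)}, if $\gcd(e,q-1)=1$, then $e$ is optimal for $K$.
\end{lem}

\begin{proof}
Assume that (b) and (c) fail, so that $e$ is not a Gold number. By Lemma \ref{quad}, it suffices to find a nontrivial absolutely irreducible component over $K$. If $e$ is not a Kasami number, this is given by \cite{HM}. Otherwise $e=4^i-2^i+1$ with $g=\gcd(i,m)>1$, and $x^e=x$ on $\F_{2^g}$. For $c\in\F_{2^g}\setminus\F_2$, the point $(0,c)$ lies on $C_e$, and it is smooth because $f'(0)=1$. The component through it is nontrivial and defined over $K$.

For the last assertion, $2^i+1$ is prime to $2^m-1$ exactly when $m/\gcd(i,m)$ is odd. Also, $3$ divides $4^i-2^i+1$ when $i$ is odd.
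\end{proof}

\begin{lem}\label{irr}
Let $S$ be an irreducible component of $C_e$ over $\Kb$ on which $x+y$ is not constant. Then $x+y$ has a pole on $S$ whose order is a power of $2$ (possibly $1$). At this place $x^e+y^e$ also has a pole. Moreover,
\[
f(Z)+x^e+y^e
\]
is irreducible as a polynomial in $Z$ over $\Kb(S)$.
\end{lem}

\begin{proof}
See Appendix A.
\end{proof}

\subsection{The effect of the lower terms}

\begin{lem}\label{wild}
Let $F$ be a permutation polynomial of $K$ whose degree $d$ is not a power of $2$, and let $q\ge(2d)^{50}$. If $\beta(F)\le4$, then $\beta(x^d)\le4$.
\end{lem}

\begin{proof}
See Appendix B.
\end{proof}

\begin{lem}\label{pert}
Let $m$ and $i\ge2$ be even, let $Q=2^i$, and let $q\ge(2Q+2)^{10}$. Suppose that $F=x^{Q+1}+\sum_{r\le Q}c_rx^r$ permutes $K$ and that $\beta(F)\le4$. Then every non-affine term of $F$ has degree $2^u+2^v$ with $u\equiv v\pmod2$.
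\end{lem}

\begin{proof}
See Appendix C.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec4}

\subsection{Several variables: Theorem \ref{thm2}}

Let $F_0$ be the degree-$d$ part of $F$, and let $J$ be its Jacobian matrix. Let $s=(s_1,\dots,s_k)$ be a vector of indeterminates, so that $J(s)$ is invertible. Euler's identity $J(s)s=dF_0(s)$ shows that $d$ is odd. We have $t^dF(x/t)\equiv F_0(x)\pmod t$, so by Lemma \ref{lift} it suffices to find smooth solutions for $F_0$.

If $\zeta\in K\setminus\{1\}$ satisfies $\zeta^d=1$, then $(s,\zeta s)$ is a smooth solution of $F_0(x)=F_0(y)$ with $x\ne y$. Then $F$ would not be injective. Hence $\gcd(d,q-1)=1$.

Take $e=d$ in Section 3.2. For a scalar $\xi$ we have $D_sF_0(\xi s)=f(\xi)F_0(s)$, and the Jacobian matrix of $D_sF_0$ at $\xi s$ is $f'(\xi)J(s)$. Suppose that $\beta(F)\le4$ and that $d$ is not optimal. Then case (a) or (b) of Lemma \ref{cases} holds.

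In case (a), let $(\xi,\eta)$ be the generic point of $S$, and let $\theta$ satisfy $f(\theta)=\xi^d+\eta^d$. The field $K(\xi,\eta,\theta,s)$ is regular by Lemma \ref{irr}. The point $(a,x,y,z)=(s,\xi s,\eta s,\theta s)$ solves \eqref{A} for $F_0$. The Jacobian matrix with respect to $(y,z)$ is block triangular, with diagonal blocks $f'(\eta)J(s)$ and $f'(\theta)J(s)$. These are invertible because $\eta$ and $\theta$ are not constant. Lemmas \ref{lift} and \ref{obs} give $\beta(F)\ge6$, a contradiction.

In case (b) we have $f(x)=x^{2^i}+x+1$ and $f'=1$. Choose $\xi,\eta,\theta\in\F_{2^{\gcd(i,m)}}$ pairwise distinct modulo $\F_2$. Then $(s,\xi s,\eta s,\theta s)$ is a smooth solution of \eqref{B} for $F_0$, and again $\beta(F)\ge6$. Hence $d$ is optimal.

Finally, suppose that $m$ is even and $F$ is APN. Then $\beta(F)=2$, so $d=2^i+1$ with $i$ even. For $\omega\in\F_4\setminus\F_2$, the point $(a,x,y)=(s,0,\omega s)$ is a smooth solution of $D_aF_0(x)=D_aF_0(y)$ with $a\neq0$ and $x+y\notin\{0,a\}$. By Lemma \ref{lift}, $F$ is not APN, a contradiction. \qed

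\subsection{Arbitrary odd part: Theorem \ref{thm3}}

By Lemma \ref{exc}, $x^d$ and $x^e$ are permutations. They have the same boomerang uniformity, which is at most $4$ by Lemma \ref{wild}. Now apply Theorem \ref{thm2} to $x^e$, with $k=1$. \qed

\subsection{The classification: Theorem \ref{thm1}}

The listed functions have $\beta=4$ by \cite{BC}. Conversely, suppose that $\beta(F)\le4$. Write $F=G+A$, where $A$ is the sum of the affine terms. We may assume that $G$ is monic, of odd degree $e\ge3$.

\medskip\noindent{\bf Step 1: $\deg A<e$.}
Suppose instead that $A$ has leading term $\alpha x^M$ with $M>e$. Multiply $a,x,y$ by $t^{1-e}$, and multiply $z$ by $t^{1-M}$. After this substitution we have, modulo $t$,
\begin{align*}
t^{M(e-1)}D_aF(z)&\equiv az^{e-1}+\alpha a^M,\\
t^{M(e-1)}\bigl(F(x)+F(y)\bigr)&\equiv\alpha(x+y)^M,\\
t^{e(e-1)}\bigl(D_aF(x)+D_aF(y)\bigr)&\equiv D_a(x^e)+D_a(y^e).
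\end{align*}

If $\gcd(e-1,q-1)=1$, take $a=1$ and $z\in K$ with $z^{e-1}=\alpha$. This is a zero of $az^{e-1}+\alpha a^M$ at which the derivative in $a$ is nonzero. By Lemma \ref{lift}, $F$ would not be injective. So $\gcd(e-1,q-1)>1$. This excludes cases (b) and (c) of Lemma \ref{cases}, and so case (a) holds.

Let $(\xi,\eta)$ be the generic point of $S$, and let $a$ be an indeterminate. Put $(x,y)=(a\xi,a\eta)$, and let $z$ satisfy
\[
z^{e-1}=\alpha a^{M-1}(1+\xi+\eta)^M.
\]
The right side is not a square in $\Kb(S)(a)$, because $M-1$ is odd. It is not an $\ell$-th power for any odd prime $\ell$, because by Lemma \ref{irr} it has a pole of $2$-power order. Hence $K(\xi,\eta,a,z)$ is regular.

The point $(a,x,y,z)$ solves the reduction of \eqref{A}. Its Jacobian matrix with respect to $(y,a)$ is triangular, with nonzero diagonal entries $a^{e-1}f'(\eta)$ and $z^{e-1}$. So $\beta(F)\ge6$, a contradiction.

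\medskip\noindent{\bf Step 2: $F$ is a Gold function.}
Now $d=e$ is odd. By Theorem \ref{thm2}, $n\equiv2\pmod4$ and $d=Q+1$, where $Q=2^i$ and $\gcd(i,n)=2$. Since $3\nmid d$, all the primes $\ell$ in Lemma \ref{exc} are at least $5$.

Among all ways of writing $F(x+\gamma_0)=P(x^\nu)$, with $\gamma_0\in K$ and $P$ a composition as in Lemma \ref{exc}, choose one with $\nu$ maximal. We must show that $P$ is linear. Suppose it is not. Then $\nu\le d/5$ and $P=P_1\circ P_2$, where $P_1$ has odd degree and $P_2(y)$ is $(y+c)^\ell$ or $\mathcal D_\ell(y+c,\gamma)$. If $\nu=1$, we may adjust $\gamma_0$ so that $c=0$. By maximality, $P_2\ne y^\ell$.

The second term of $P_2$ has degree $\ell-j$, where $j=1$ if $c\ne0$ and $j=2$ if $c=0$. Since $\deg P_1$ is odd and $\ell>2$, the polynomial $F(x+\gamma_0)$ has a nonzero term of degree $r=d-j\nu$.
\begin{itemize}
\item If $j=1$, then $\nu\ge5$, so $3Q/4<r<Q$. Thus $r$ has binary weight at least three.
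\item If $j=2$, then $r$ is odd and $Q/4+1<3d/5\le r<Q$. Thus $r$ is neither $1$ nor of the form $4^u+1$.
\end{itemize}
Both cases contradict Lemma \ref{pert} applied to $F(x+\gamma_0)$. This proves Theorem \ref{thm1}. \qed

\medskip
Corollary \ref{cor} follows from the three theorems, together with the fact that an affine permutation has $\beta=2^n$.

\section*{Appendix A: Proof of Lemma \ref{irr}}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

Write $e-1=Qh$, with $Q\ge2$ a power of $2$ and $h$ odd. With $X=x^Q$ and $W(X)=(X+1)^h+X^h=X^{h-1}+\cdots$, we have
\begin{equation}\label{fexp}
f(x)=(X+1)^h+xW(X)=x^{Qh}+x^{Q(h-1)+1}+\text{lower terms}.
\end{equation}
Let $v$ be the normalized valuation of $\Kb(S)$ at a pole of $c=x+y$. Since $f(x)=f(y)$, we have $v(x)=v(y)<0$, and the residue $\zeta$ of $\eta=y/x$ satisfies $\zeta^h=1$.

We first show that $\zeta\ne1$. Otherwise $v(x)<v(c)<0$. With $Y=y^Q$,
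\[
f(x)+f(y)=\bigl[(X+1)^h+(Y+1)^h\bigr]+cW(Y)+x\bigl[W(X)+W(Y)\bigr].
\]
The first summand has valuation exactly $v(c^QX^{h-1})$. The other two have valuations at least $v(cX^{h-1})$ and $v(xc^QX^{h-2})$, which are both larger. So the sum is not zero, a contradiction.

Put $u=1/x$ and $\tau=\eta+\zeta$. Dividing $f(x)=f(y)$ by $x^{Qh}$ and using \eqref{fexp}, we get
\begin{equation}\label{loc}
(1+\eta^h)^Q=u^{Q-1}\Lambda,\qquad\Lambda=1+\eta^{Q(h-1)+1}+u\rho(u,\eta),
\end{equation}
where $\rho$ is a polynomial. We have the expansions
\begin{align*}
1+\eta^h&=\zeta^{-1}\tau+O(\tau^2),\\
1+\eta^{Q(h-1)+1}&=1+\zeta^{1-Q}+\zeta^{-Q}\tau+O(\tau^2),\\
1+\eta^e&=1+\zeta+\tau+O(\tau^2).
\end{align*}
At the point $u=\tau=0$, the curve \eqref{loc} meets the line $u=0$ with multiplicity $Q$. So $v(u)\le Q$. The function $b=x^e+y^e=u^{-e}(1+\eta^e)$ has $v(b)=-e\,v(u)$, and $v(c)=-v(u)$.

\medskip\noindent{\bf Case 1}: $\zeta^{Q-1}=1$.
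Substitute $\tau=u\theta$ in \eqref{loc} and divide by $u^Q$. Modulo $u$ this gives $\zeta^{-Q}(\theta^Q+\theta)=\rho(0,\zeta)$, which has $Q$ simple roots. They lift to $Q$ branches with parameter $u$, and these account for the whole intersection multiplicity. Hence $v(u)=1$. Then $v(b)=-e$ is prime to $\deg f=e-1$, so $f(Z)+b$ is irreducible.

\medskip\noindent{\bf Case 2}: $\zeta^{Q-1}\ne1$.
Now $\Lambda$ is a unit, so $Qv(\tau)=(Q-1)v(u)$. Hence $v(u)=Q$ and $v(\tau)=Q-1$. By \eqref{loc},
\[
b=\Bigl(\frac{1+\eta^h}{u}\Bigr)^{Qe}\,\Lambda^{-e}(1+\eta^e).
\]
Up to a nonzero constant factor, $\Lambda^{-e}(1+\eta^e)$ equals $1+\lambda\tau$ plus terms of valuation greater than $Q-1$, where
\[
\lambda=\frac1{\zeta^Q+\zeta}+\frac1{1+\zeta}.
\]
Since $\zeta^Q\ne1$, we have $\lambda\ne0$. Therefore $b=g^Q(1+\varepsilon)$ with $g\in\Kb(S)$, $v(g)=-e$ and $v(\varepsilon)=Q-1$.

Let $f(z)=b$, and extend $v$ to $\Kb(S)(z)$. Then $v(z)=-e/h$. By \eqref{fexp}, $f(z)=z^{Qh}(1+\varepsilon')$ with $v(\varepsilon')=(Q-1)e/h>Q-1$. Thus $(z^h/g)^Q=(1+\varepsilon)/(1+\varepsilon')$, and so
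\[
v(z^h/g+1)=(Q-1)/Q.
\]
As $\gcd(e,h)=1$, the ramification index is divisible by both $h$ and $Q$. So $z$ has degree $Qh=\deg f$ over $\Kb(S)$.

In both cases the pole of $c$ has order $1$ or $Q$. \qed

\section*{Appendix B: Proof of Lemma \ref{wild}}

We may assume that $F$ is monic. By Lemma \ref{exc}, $x^d$ permutes $K$. Put $F_t(x)=t^dF(x/t)$. Let $X$ be the hypersurface $D_aF_t(x)=D_aF_t(y)$ in the space with coordinates $(t,a,x,y)$. Map $X$ to $\mathbb A^3$ by $(t,a,b)$, where $b=F_t(x)+F_t(y)$. The fibres of this map are the solution sets of \eqref{bct} for $F_t$.

Fix $a_0,b_0\in K^*$, and put $p=(0,a_0,b_0)$. The fibre over $p$ is finite. Indeed, if $d=2^re$ with $e$ odd, it is the intersection of the irreducible curve $x^e+y^e=b_0^{1/2^r}$ with its translate by $(a_0,a_0)$, which is a different curve. So at each $K$-point $P$ of this fibre, the completed local ring of $X$ is finite over
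\[
R=K[[t,a-a_0,b-b_0]].
\]
A \emph{branch} at $P$ is a quotient of this local ring by a minimal prime. It has dimension three, so it contains $R$. Call a branch \emph{regular} if its fraction field is regular.

\medskip\noindent{\bf Step 1}: there are at most four regular branches over $p$.

Let $E$ be the fraction field of $R$. Let $\mathcal C$ be the set of automorphisms of $\overline E/E$ that induce the $q$-th power map on $\Kb$. It is a coset of $\mathcal G=\mathrm{Aut}(\overline E/E\Kb)$. The $R$-embeddings of a branch into $\overline E$ form a finite set of solutions of \eqref{bct} for $F_t$, and different branches give disjoint sets.

For a regular branch, $\mathcal G$ is transitive on this set. So the elements of $\mathcal C$ fix, on average, exactly one of its members. This is the counting principle familiar from the theory of exceptional covers \cite{FGS}.

It remains to show that no $\psi\in\mathcal C$ fixes five solutions. The fixed field of $\psi$ is regular. After rescaling by $t$, five fixed solutions would give a point, over that field, of the variety $Y\subseteq\mathbb A^{12}$ that parametrizes $(a,b)$ together with five solutions of \eqref{bct} for $F$. The coordinates $a/t$ and $b/t^d$ of this point are algebraically independent over $K$. The system \eqref{bct} has finitely many solutions for generic $(a,b)$, since $D_aF(x)=D_aF(y)$ defines a surface. So the point is the generic point of a component of $Y$, and it lies on no other component. Lemma \ref{points}, with $s=10$, then gives five distinct solutions over $K$ with $ab\ne0$. This contradicts $\beta(F)\le4$.

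The same argument shows more. If there are exactly four regular branches over $p$, then every $\psi\in\mathcal C$ fixes exactly four of the solutions that belong to them.

\medskip\noindent{\bf Step 2}: every $K$-point $P=(0,a_0,x_0,y_0)$ over $p$ has a regular branch.

If $y_0=x_0+a_0$, take the branch $y=x+a$. Otherwise the set $T=\{x_0,x_0+a_0,y_0,y_0+a_0\}$ has four elements. The map $D_{a_0}(x^d)$ takes a constant value $b_1\neq0$ on $T$. We apply Step 1 at $p_1=(0,a_0,b_1)$, and from now on $R$, $E$ and $\mathcal C$ refer to $p_1$.

For each $z_0\in T$, the branch $y=x+a$ at $(0,a_0,z_0,z_0+a_0)$ is regular. So there is no other regular branch over $p_1$. Moreover, a given $\psi\in\mathcal C$ fixes exactly four of the roots of $D_aF_t(Z)=b$ that reduce to elements of $T$.

Let $z$ and $z'$ be two such fixed roots, reducing to $z_0$ and $z_0'$. The ring $R[z,z']$ is a complete local domain of dimension three, and its fraction field is regular. It is topologically generated by $t,a,z,z'$. Hence $(x,y)=(z,z')$ defines a regular branch at $(0,a_0,z_0,z_0')$. Likewise, $(x,y)=(z,z'+a)$ defines a regular branch at $(0,a_0,z_0,z_0'+a_0)$.

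If $z\ne z'$ and $z_0=z_0'$, the latter would be a fifth regular branch over $p_1$, which is impossible. So the four fixed roots reduce to the four different elements of $T$. The two that reduce to $x_0$ and $y_0$ give a regular branch at $P$.

By Steps 1 and 2, the fibre over $p$ has at most four $K$-points. These are the solutions of \eqref{bct} for $x^d$ at $(a_0,b_0)$. Hence $\beta(x^d)\le4$. \qed

\section*{Appendix C: Proof of Lemma \ref{pert}}
\setcounter{equation}{0}
\renewcommand\theequation{C.\arabic{equation}}

Let $\omega\in\F_4\setminus\F_2$, so that $\omega\in K$ and $\omega^Q=\omega$. Put
\[
\Gamma_r=D_1D_\omega(x^r),\qquad\mathcal R=\{r:c_r\Gamma_r\ne0\}.
\]
By Lemma \ref{quad}, we must show that $\mathcal R$ is empty. Suppose it is not. For $r\in\mathcal R$ we have $r<Q$, and $n_r:=Q+\deg\Gamma_r$ lies in the interval $[Q,2Q)$. Choose positive integers $\mu,\nu$ with
\[
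\frac\nu\mu=\min_{r\in\mathcal R}\frac{Q+1-r}{n_r}.
\]
Let $\eta$ be an indeterminate. In $K(\eta)((t))$, put
\[
a=t^{-\mu},\qquad w=\eta t^{-\nu},\qquad\varepsilon_r=c_ra^{r-Q-1}.
\]
Write $o(1)$ for any element of positive $t$-adic valuation. By the choice of $\nu/\mu$, the sum $\Gamma=\sum_{r\in\mathcal R}\varepsilon_r\Gamma_r(w)$ satisfies
\[
w^Q\Gamma=\Phi(\eta)+o(1),
\]
where $\Phi\in K[\eta]$ has all its exponents in $[Q,2Q)$. The polynomial $\Phi$ is nonzero, because different $r$ attaining the minimum have different $n_r$.

Write $P(x)=a^{-Q-1}F(ax)=P_1(x)+P_2(x)$, where $P_2=\sum_{r\in\mathcal R}\varepsilon_rx^r$. For $r\in\mathcal R$, the valuation of $\varepsilon_r$ is at least $\nu Q>\nu r$. So all Taylor coefficients of $P_2$ are $o(1)$ at any point of valuation at least $-\nu$.

The polynomial $P_1$ is quadratic. Its polar form $B(x,y)=D_xD_yP_1$ is $x^Qy+xy^Q$ plus terms
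\[
o(1)\cdot(x^{2^u}y^{2^v}+x^{2^v}y^{2^u}),\qquad u\equiv v\!\!\pmod2,\quad 2^u,2^v<Q.
\]
In particular $B(\omega x,y)=B(x,\omega y)$ and $B(1,\omega)=0$.

We first solve $D_1P(w)=D_1P(w+\omega+\kappa)$ for $\kappa$. This equation has the form
\[
\kappa^Q+\kappa+\kappa\rho(\kappa)=\Gamma,
\]
where $\rho$ is a polynomial with coefficients $o(1)$. By Hensel's lemma it has a simple root $\kappa=\Gamma(1+o(1))$. Then $\kappa w^Q=\Phi+o(1)$, so $B(\kappa,w)=\Phi+o(1)$. Therefore
\begin{equation}\label{C1}
P(w)+P(w+\omega+\kappa)=B(\omega,w)+\Phi+\omega^2+o(1).
\end{equation}
On the other hand, as a polynomial in $\theta$,
\begin{equation}\label{C2}
D_1P(\omega w+\theta)=B(\omega,w)+\theta^Q+\theta+1+(\text{terms with coefficients }o(1)).
\end{equation}
Equating \eqref{C1} and \eqref{C2}, cancelling $B(\omega,w)$ and reducing modulo $t$, we obtain
\begin{equation}\label{C3}
\theta^Q+\theta=\Phi(\eta)+\omega.
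\end{equation}

Equation \eqref{C3} is irreducible over $\Kb(\eta)$. Otherwise, by Artin--Schreier theory, $\lambda\Phi=g^2+g$ for some $\lambda\in\F_Q^*$ and some nonconstant $g\in\Kb[\eta]$. But the largest exponent of $g^2+g$ is at least twice its smallest positive exponent, which is false for $\Phi$.

So the field $L$ obtained by adjoining a root of \eqref{C3} to $K(\eta)$ is regular. This root is simple, so it lifts to a simple root $\theta\in L((t))$ of the unreduced equation. Now
\[
(a,x,y,z)=\bigl(a,\ aw,\ a(w+\omega+\kappa),\ a(\omega w+\theta)\bigr)
\]
solves \eqref{A} for $F$ over $L((t))$. The Jacobian matrix with respect to $(y,z)$ is triangular and invertible, because both roots were simple. Lemmas \ref{points} and \ref{obs} give $\beta(F)\ge6$, a contradiction. \qed

\end{document}
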